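\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}

\def\Z{\mathbb Z}
\def\Field{\mathbb F}
\def\Xs{\mathbb X}
\def\Os{\mathbb O}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\E{\mathcal E}
\def\HFL{\widehat{\operatorname{HFL}}}
\def\lo{_{\mathrm{long}}}
\def\sh{_{\mathrm{short}}}
\def\mos{_{\mathrm{MOS}}}

\begin{document}

\title[The oval complex]{An Elementary Proof that the Oval Complex\\
Computes Link Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Beliakova's theorem that the short oval
complex computes the hat version of link Floer homology over $\Z/2\Z$.
The long ovals are related to the Manolescu--Ozsv\'ath--Sarkar grid by
explicit chain maps, and their shortening is controlled by counting
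inversions.
\end{abstract}

\maketitle

\section*{Introduction}

Link Floer homology was introduced by Ozsv\'ath and Szab\'o \cite{Links}
as an extension of knot Floer homology \cite{Knots,Ras}. Its hat version
assigns to an oriented link $L\subset S^3$ with $\ell$ components a vector
space $\HFL(L)$ over $\Field=\Z/2\Z$, with a Maslov grading in $\Z$ and an
Alexander grading in $(\frac12\Z)^\ell$. Manolescu, Ozsv\'ath and Sarkar
\cite{MOS} computed it by a combinatorial complex, which Beliakova \cite{B}
replaced by a much smaller one. We give a simpler proof of her theorem.

A {\em grid diagram} $D$ of complexity $n$ consists of two disjoint sets
$\Xs,\Os\subset\{1,\dots,n\}^2$ of {\em basepoints}, each meeting every row
and every column once. Join $\Os$ to $\Xs$ in each row and $\Xs$ to $\Os$
in each column, with the vertical segments on top. This is a
{\em rectangular diagram} of an oriented link $L$. Let $\Xs_c$ and $\Os_c$
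be the basepoints of the $c$--th component, and $n_c=\#\Os_c$.

For finite sets $U,W$ in the plane, let $2J(U,W)$ be the number of pairs in
$U\times W$ in which one point is strictly above and to the right of the
other. Let $a(p)\in\Z^\ell$ be minus the vector of winding numbers of the
components around $p$. For a finite set $\x$ of points off the diagram put
\begin{equation}\label{gradings}
\begin{aligned}
M(\x)&=J(\x,\x)-2J(\x,\Os)+J(\Os,\Os),\\
A(\x)&=\sum_{p\in\x}a(p)-\frac18\sum_q a(q)
-\Bigl(\frac{n_1-1}2,\dots,\frac{n_\ell-1}2\Bigr).
\end{aligned}
\end{equation}
Here $q$ runs, with multiplicity, over the corners of the $2n$ unit squares
centered at the basepoints.

To define the MOS complex $C\mos(D)$, place $D$ on a torus and separate the
columns and the rows by $n$ vertical and $n$ horizontal circles. A generator
is a set of intersection points with one point on each circle. A
{\em rectangle} from $\x$ to $\y$ is an embedded rectangle with no point of
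$\x$ inside, whose lower left and upper right corners form $\x\setminus\y$
and whose other corners form $\y\setminus\x$. The differential counts
rectangles without basepoints. The gradings are $M+1$ and $A$, evaluated
with the first circles to the left of and below all basepoints. Let $V_c$
be spanned by one vector of degree $(0,0)$ and one of degree $(-1,-e_c)$,
where $e_c$ is the $c$--th basis vector of $\Z^\ell$. By \cite[Section 3]{MOS},
with the Maslov formula of \cite{MOST}, there is a graded isomorphism
\begin{equation}\label{mos}
H_*(C\mos(D))\cong\HFL(L)\otimes\bigotimes_{c=1}^\ell V_c^{\otimes(n_c-1)}.
\end{equation}

\subsection*{Main results}
Omit one row and one column of $D$, and draw in the plane a narrow long oval
around each of the others. As in \cite[Section 1.1]{B} and
\cite[Section 2.2]{Droz}, the outside region of these ovals is required to
contain a basepoint, which we call $*$. The complex
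$(C\lo(D),\partial\lo)$ is generated by the sets of $n-1$ intersection
points with one point on each oval. It is graded by $M$ and $A$, and its
differential counts rectangles and bigons without basepoints.

Now shorten the ovals until they fit around the segments of $D$. Each time
two intersection points disappear, remove the generators containing them by
Gaussian elimination. The result is the short oval complex
$(C\sh(D),\partial\sh)$. Full definitions are in Section \ref{short}.

\begin{Thm}[Beliakova]\label{main}
Let $D$ be a rectangular diagram of an oriented link $L$ with $\ell$
components. For every order of shortening, the complex
$(C\sh(D),\partial\sh)$ is defined, and there is a graded isomorphism
$$H_*(C\sh(D),\partial\sh)\cong
\HFL(L)\otimes\bigotimes_{c=1}^\ell V_c^{\otimes(n_c-1)}.$$
The complex and its homology can be computed algorithmically.
\end{Thm}

The proof in \cite{B} identifies $C\lo(D)$ with the holomorphic Floer
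complex of a genus zero Heegaard diagram (compare \cite{SW}). It normalizes
the gradings by an Euler characteristic computation of Droz
\cite[Theorem 4.2]{Droz}, and it justifies each elimination by analyzing
the domains on the partly shortened ovals.

We replace these steps by two observations. First, a planar rectangle
raises the number of inversions of a generator, while a bigon preserves it.
Hence every block to be eliminated is unitriangular. Second, a rectangle
running across the end of a column splits into two bigons and a smaller
rectangle. This gives a chain map exchanging a circle for an oval, and it
preserves both gradings. The only input from Floer theory is \eqref{mos}.

One point of the definition needs care. In \cite[Lemma 1.2]{B} the
eliminated block is asserted to be the identity matrix, so the elimination
is written there without an inverse. Whenever this assertion holds, our
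differential is exactly that of \cite{B}. It can fail, as we show by an
example, and we therefore keep the inverse in the formula.

Droz \cite[Section 3]{Droz} already observed that the eliminations can be
viewed as discrete Morse matchings. The link between planar grids and
inversions is well known, see \cite{DM}. Our exchange of a circle for an
oval is a handle slide of the kind treated combinatorially, for closed
$3$--manifolds, by Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. The homotopy
counting rectangles through a marked point is borrowed from \cite{MOST}.

Section \ref{short} compares the short complex with the long one. Section
\ref{slides} compares the long complex with the MOS complex and proves
Theorem \ref{main}. Section \ref{example} contains the example, which is
not used in the proof.

\section{The complex $(C\sh(D),\partial\sh)$}\label{short}

\subsection{Long ovals}
Let $\alpha_i^\pm$ be the vertical lines with abscissa $i\pm\frac14$, and
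$\beta_j^\pm$ the horizontal lines with ordinate $j\pm\frac14$. The oval
$\alpha_i$ has sides $\alpha_i^\pm$ and the oval $\beta_j$ has sides
$\beta_j^\pm$. They close up just inside the square $[0,n+1]^2$.

A horizontal line cuts the disc bounded by $\alpha_i$ into two
{\em bigons}. The upper one leads from its left corner to its right corner,
and the lower one from right to left. Likewise a vertical line cuts two
bigons from $\beta_j$. The right one leads from its lower corner to its
upper corner, and the left one from upper to lower. A bigon leading from
$x$ to $y$ changes a generator containing $x$ by putting $y$ in place of
$x$. Rectangles are defined as before, with sides on the straight parts of
the ovals.

A {\em move} is a rectangle or a bigon. It is {\em free} if it contains no
basepoints. The operator $\partial\lo$ counts free moves. Proposition
\ref{long}, which is independent of the next two subsections, shows that it
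is a differential of degree $(-1,0)$ with respect to $(M,A)$.

\subsection{Shortening of ovals}
A step of the shortening pushes the tip of an oval across a bigon
containing no basepoints and no other curves. The corners $x$ and $y$ of
this bigon disappear, and the other intersection points stay in place. The
bigon is either a tip of one oval sticking out of another, or the overlap
of two ovals that meet only twice. Undoing the earlier steps stretches it
to a free bigon of the long diagram with the same corners. Thus a
shortening gives a sequence of disjoint pairs $(x,y)$, each joined by a
free bigon from $x$ to $y$. Nothing else about it will be used.

Let $(C,\partial)$ be the complex reached just before the step $(x,y)$.
Write $C=C'\oplus C_x\oplus C_y$, according to whether a generator contains
neither point, $x$, or $y$. Let $I:C'\to C$ and $P:C\to C'$ be the
inclusion and the projection. Let $h:C_y\to C_x$ replace $y$ by $x$, and
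let $\varphi:C_x\to C_y$ be the component of $\partial$. If $\varphi$ is
invertible, we set
\begin{equation}\label{gauss}
\partial'=P(\partial+\partial\varphi^{-1}\partial)I .
\end{equation}
Here and below, $\varphi^{-1}$ and $h$ are extended by zero on
$C'\oplus C_x$.

\begin{pro}\label{shorten}
At every step $h\varphi=1+N$ with $N$ nilpotent, so that
$$\varphi^{-1}=(1+N+N^2+\cdots)h .$$
Moreover, $(C',\partial')$ is a graded complex with the same homology as
$(C,\partial)$.
\end{pro}

The second assertion comes from the usual elimination lemma
\cite[Lemma 4.2]{Bar}.

\begin{lem}\label{elim}
If $\varphi$ is invertible, then $(C',\partial')$ is isomorphic, as a
graded complex, to the quotient of $(C,\partial)$ by an acyclic subcomplex.
\end{lem}

\begin{proof}
The subcomplex $C_x\oplus\partial C_x$ is acyclic and complementary to
$C'$. Modulo this subcomplex, any $\eta\in C_y$ equals
$P\partial\varphi^{-1}\eta$. This gives \eqref{gauss}.
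\end{proof}

\subsection*{Proof of Proposition \ref{shorten}}
An {\em inversion} of a generator is a pair of its points, one above and to
the left of the other. A bigon preserves the number of inversions, and a
rectangle raises it by one. Call an operator {\em raising} if all its terms
raise this number. We prove by induction that at every stage
\begin{equation}\label{filtered}
\partial=b+(\text{a raising operator}),
\end{equation}
where $b$ counts the free bigons of the long diagram between the remaining
generators. This holds for $\partial\lo$.

Assume \eqref{filtered} before the step $(x,y)$. The component of $b$ from
$C_x$ to $C_y$ counts just the bigon from $x$ to $y$. Hence
$N=h\varphi+1$ is raising, and therefore nilpotent. Lemma \ref{elim}
applies, and
$$\partial'=PbI+PbhbI+(\text{a raising operator}).$$
A term of $PbhbI$ requires free bigons from $u$ to $y$ and from $x$ to $v$,
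where $u$ and $v$ are the other two points in which the ovals through $x$
and $y$ meet. If the bigon from $x$ to $y$ lies in $\alpha_i$, these two
are a left and a right bigon of some $\beta_j$, cut off by the two sides of
$\alpha_i$. Together they cover $\beta_j$, except possibly the small square
around $(i,j)$. As $\beta_j$ encloses two basepoints, they are not both
free. The case of a bigon in $\beta_j$ is symmetric. So $PbhbI=0$, and
\eqref{filtered} persists. \qed

\subsection{Definition of $(C\sh(D),\partial\sh)$}
The short oval complex is the result of applying \eqref{gauss} at all steps
of the shortening, starting from $(C\lo(D),\partial\lo)$. Its generators
are the generators of $C\lo(D)$ that lie on the short ovals, with the
gradings \eqref{gradings}.

\medskip\noindent{\bf Note.}
If $N=0$, then $\varphi^{-1}=h$, and \eqref{gauss} is the formula of
\cite[Section 1.2]{B}.

\section{From circles to ovals}\label{slides}

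\begin{pro}\label{long}
$(C\lo(D),\partial\lo)$ is a graded complex with the same homology as
$C\mos(D)$.
\end{pro}

We first normalize the position of $*$. It lies in the omitted row and in
the omitted column. One of these is outermost, since otherwise four ovals
would surround $*$. Rotation by $\pi$ and reflection in the main diagonal
preserve $M$, $A$ and the direction of moves. (The reflected diagram is
oriented by the usual rule, so winding numbers keep their signs.) Hence
both operations preserve $(C\lo,\partial\lo)$. They also preserve
$H_*(C\mos)$: the reflection gives an isomorphism of MOS complexes, and the
rotation does not change $L$. So we may assume that $*=(k,n)$.

\subsection{Mixed diagrams}
Glue the square $[0,n+1]^2$ into a torus. Its boundary becomes a horizontal
and a vertical {\em seam}, and the lines $\alpha_i^\pm,\beta_j^\pm$ become
circles. As the {\em grid circles} of the MOS complex we take
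$$\alpha_i^+\quad(0\le i<k),\qquad \alpha_i^-\quad(k<i\le n),\qquad
\beta_j^+\quad(0\le j<n).$$
Each of them, apart from $\alpha_0^+$ and $\beta_0^+$, carries a side of
one long oval.

A {\em mixed diagram} is obtained by replacing some of these $2n-2$ circles
by the corresponding oval or by the circle carrying its opposite side. The
annuli between neighboring vertical curves, or neighboring horizontal
curves, are called {\em gaps}. A mixed diagram also has finitely many
marked points, called {\em stops}, where the seams cross the gaps. We
require that each gap next to a vertical oval has a stop on the horizontal
seam, and each gap next to a horizontal oval has a stop on the vertical
seam. The diagram is {\em standard} if all its circles are grid circles.

Generators have one point on each of the $2n$ curves. Moves are defined as
before. Rectangles may now cross the seams, but they must not contain
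stops. In particular, no side of a rectangle can run past the end of an
oval. Let $C(\E)$ be the span of the generators of a mixed diagram $\E$,
with the operator counting free moves.

A bigon {\em commutes} with every move other than a bigon in the same oval.
That is, the two moves can be made in the opposite order, with the same sum
as a $2$--chain. Indeed, a bigon does not alter the relative position of
the points of a generator. If the other move carries the point along the
oval, then the strip of the oval between its old and new positions passes
from one move to the other. Otherwise both moves stay as they are.

\begin{lem}\label{square}
In a mixed diagram, the pairs of consecutive free moves from $\x$ to $\z$
split into couples with equal sums, with one exception: if $\x=\z$, each
gap without basepoints and stops is the sum of exactly one pair.
\end{lem}

\begin{proof}
Two consecutive bigons in one oval cover it, so they are not both free. All
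other pairs involving a bigon are coupled by commutation.

Rectangles keep each point on its side of an oval. So pairs of rectangles
lie in the toroidal grid formed by the circles and by the sides occupied by
$\x$. In a toroidal grid, a sum of two consecutive rectangles has exactly
two such decompositions if $\z\ne\x$. For $\z=\x$ these sums are the annuli
between neighboring circles, and each decomposes once
\cite[Section 2.2]{MOST}. Such an annulus is a gap of our diagram or
contains a stop.
\end{proof}

\begin{lem}\label{degree}
In a standard diagram, every move $\rho$ from $\x$ to $\y$ satisfies
\begin{align*}
M(\x)-M(\y)&=1-2\,\#(\rho\cap\Os),\\
A_c(\x)-A_c(\y)&=\#(\rho\cap\Xs_c)-\#(\rho\cap\Os_c).
\end{align*}
\end{lem}

\begin{proof}
By symmetry, among the bigons it suffices to treat an upper bigon of
$\alpha_i$. It moves a point from $\alpha_i^-$ to $\alpha_i^+$ and leaves
$J(\x,\x)$ unchanged. It lowers $2J(\x,\Os)$ by one if the point of $\Os$
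in column $i$ lies in $\rho$, and raises it by one otherwise. The moving
point crosses the link exactly when $\rho$ contains one basepoint. The
segment crossed points upwards if that basepoint is in $\Os$, and downwards
if it is in $\Xs$. Both formulas follow.

The formulas are additive under composition of moves. So commuting a
rectangle with a bigon, free or not, does not affect their validity. We may
thus assume that all points of $\x$ lie on grid circles. Then these are the
formulas for rectangles in a grid \cite[Section 2.2]{MOST}.
\end{proof}

In a standard diagram $\E$, every gap contains a stop or a basepoint. By
the two lemmas, $C(\E)$ is a complex graded by $(M+1,A)$.

\subsection{Replacing a circle by an oval}

\begin{lem}\label{slide}
Let $\E$ be a standard diagram containing the circle $\alpha_i^+$, $i>0$.
Suppose that the gap on its left is bounded by circles and has no stops,
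and that the gap on its right has a stop $s'$ on the horizontal seam. Form
$\E'$ by replacing $\alpha_i^+$ with the oval $\alpha_i$ and adding a stop
$s$ on the horizontal seam, in the gap to the left of $\alpha_i$. Then
there is a graded quasi--isomorphism $C(\E')\to C(\E)$.

The same holds for the rotated and the reflected configuration.
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.95]
\fill[gray!15] (0,-1.3) rectangle (3,1.3);
\fill[gray!40] (3,1.3)--(3,.6) arc(180:360:.5)--(4,1.3)--cycle;
\fill[gray!40] (3,-1.3)--(3,-.6) arc(180:0:.5)--(4,-1.3)--cycle;
\draw (0,-1.8)--(0,1.8) (1.6,-1.8)--(1.6,1.8);
\draw (3,1.8)--(3,.6) arc(180:360:.5)--(4,1.8);
\draw (3,-1.8)--(3,-.6) arc(180:0:.5)--(4,-1.8);
\draw (-.6,1.3)--(5.6,1.3) (-.6,-1.3)--(5.6,-1.3);
\draw[dashed] (-.6,0)--(5.6,0) node[right]{seam};
\node at (2.3,0){$\times$}; \node at (2.3,.35){$s$};
\node at (4.8,0){$\times$}; \node at (4.85,.38){$s'$};
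\node at (.8,.6){$H$}; \node at (3.5,.8){$B$}; \node at (3.5,-.8){$T$};
\node[above] at (3,1.8){$\alpha_i^-$}; \node[above] at (4,1.8){$\alpha_i^+$};
\fill (0,-1.3) circle(.09); \fill (4,1.3) circle(.09);
\draw[fill=white] (0,1.3) circle(.09);
\draw[fill=white] (4,-1.3) circle(.09);
\end{tikzpicture}
\caption{{\bf A rectangle through $s$, cut into three moves.} It leads
from the black points to the white ones. The bottom of the square
$[0,n+1]^2$ appears above the seam.}
\label{cut}
\end{figure}

\begin{proof}
Write $C(\E')=C_+\oplus C_-$, according to the side of $\alpha_i$ occupied
by a generator. The differential of $C(\E')$ is
$$d=\begin{pmatrix}\partial_+&T\\ B&\partial_-\end{pmatrix},$$
where $T$ and $B$ count the free upper and lower bigons of $\alpha_i$. We
have $\partial_+T=T\partial_-$ because $d^2=0$, and $BT=0$ because
$\alpha_i$ encloses basepoints.

Consider the mixed diagram obtained from $\E$ by moving the circle
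$\alpha_i^+$ to $\alpha_i^-$. Its generators span $C_-$, and $\partial_-$
counts its free moves avoiding $s$. Let $H:C_-\to C_-$ count its free
rectangles containing $s$. The horizontal gap through $s$ contains $s'$.
The vertical one contains no stops and no basepoints, since column $i$ now
lies to its right. Lemma \ref{square}, applied to the pairs covering $s$
exactly once, gives
\begin{equation}\label{contract}
\partial_-H+H\partial_-=1 .
\end{equation}

As a graded vector space, $C(\E)$ is $C_+$, and $\partial_+$ counts the
free moves of $\E$ avoiding $s$. A rectangle of $\E$ containing $s$ must
avoid $s'$, so its right side lies on $\alpha_i^+$. It splits into a lower
bigon, a rectangle through $s$ and an upper bigon, made in this order
(Figure \ref{cut}). Conversely, every such triple of moves assembles to a
rectangle of $\E$ through $s$. Hence the differential of $C(\E)$ is
\begin{equation}\label{old}
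\partial=\partial_++THB .
\end{equation}
The maps $\partial,\partial_\pm,T,B$ have degree $(-1,0)$. So
\eqref{contract} and \eqref{old} remain true if we replace $H$ by its
homogeneous part of degree $(1,0)$, and we do so.

Define $\Phi:C(\E')\to C(\E)$ by $\Phi(\xi,\eta)=\xi+TH\eta$. It preserves
the gradings, and it is a chain map:
\begin{align*}
\Phi d(\xi,0)&=\partial_+\xi+THB\xi=\partial\xi,\\
\Phi d(0,\eta)&=T(1+H\partial_-)\eta=T\partial_-H\eta
=\partial_+TH\eta=\partial TH\eta .
\end{align*}
The last equality uses $BT=0$. The map $\Phi$ is onto, and its kernel
consists of the pairs $(TH\eta,\eta)$. Again because $BT=0$, this kernel is
isomorphic to $(C_-,\partial_-)$, which is acyclic by \eqref{contract}.
\end{proof}

\subsection{Proof of Proposition \ref{long}}
Start with the grid circles and one stop at $(k,0)$. This stop lies in the
same square of the grid as $*$, so the complex is $C\mos(D)$. Apply Lemma
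\ref{slide} to $\alpha_{k-1}^+,\dots,\alpha_1^+$ in this order, and its
rotated version to $\alpha_{k+1}^-,\dots,\alpha_n^-$. Each time, $s'$ is
either $(k,0)$ or the stop just created.

Now every vertical gap has a stop on the horizontal seam, so adding the
stop $(0,0)$ changes nothing. This stop also lies on the vertical seam. We
can therefore apply the reflected version of the lemma to
$\beta_{n-1}^+,\dots,\beta_1^+$.

The resulting diagram $\E$ consists of the long ovals together with
$\alpha_0^+$ and $\beta_0^+$, and $H_*(C(\E))\cong H_*(C\mos(D))$. The
stops prevent rectangles from crossing either seam, so all moves are
planar.

No move can create the lower left intersection point
$p_0=(\frac14,\frac14)$. Hence the generators without $p_0$ span a
subcomplex $K$, and $\x\mapsto\x\cup\{p_0\}$ identifies
$(C\lo(D),\partial\lo)$ with $C(\E)/K$. Adding $p_0$ raises $J(\x,\x)$ by
$n-1$ and $2J(\x,\Os)$ by $n$, and $a(p_0)=0$. Thus
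$$M(\x\cup\{p_0\})+1=M(\x),\qquad A(\x\cup\{p_0\})=A(\x),$$
and the identification is graded.

It remains to see that $K$ is acyclic. In a generator of $K$, the point on
$\alpha_0^+$ lies on some oval $\beta_j$. The left bigon cut from $\beta_j$
by $\alpha_0^+$ is free, and the right one is not. Let $g:K\to K$ move this
point from the lower side of $\beta_j$ to the upper side, and vanish if it
is already there. Then $g$ preserves the number of inversions and commutes
with the bigons at the other points. So
$$\partial g+g\partial=1+(\text{a raising operator}).$$
This chain map is both invertible and null--homotopic, whence $H_*(K)=0$.
\qed

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{shorten}, the complex $(C\sh(D),\partial\sh)$ is
defined for every order of shortening and has the homology of $C\lo(D)$. By
Proposition \ref{long}, this is the homology of $C\mos(D)$, which is given
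by \eqref{mos}. All the isomorphisms preserve both gradings.

The matrix of $\partial\lo$ is read off from $D$. Each of the finitely many
steps applies \eqref{gauss}, with $\varphi^{-1}$ given by the finite sum in
Proposition \ref{shorten}. The homology is then found by linear algebra
over $\Field$. \qed

\section{A computation}\label{example}

We show that $N$ need not vanish. Take the diagram of complexity $6$ whose
basepoints, in order along the knot, are
\begin{gather*}
(1,1),\ (1,3),\ (4,3),\ (4,2),\ (2,2),\ (2,4),\\
(3,4),\ (3,6),\ (6,6),\ (6,5),\ (5,5),\ (5,1),
\end{gather*}
and let $*=(3,6)$. Write $(i^\pm,j^\pm)$ for the four points of
$\alpha_i\cap\beta_j$. Pull back, in this order,
\begin{itemize}
\item the top of $\alpha_2$ past $\beta_5$;
\item the bottom of $\alpha_2$ past $\beta_1$;
\item the bottom of $\alpha_4$ past $\beta_1$;
\item the right end of $\beta_4$ past $\alpha_6$, $\alpha_5$ and $\alpha_4$;
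\item the top of $\alpha_4$ past $\beta_5$.
\end{itemize}
As the next step we remove $x=(4^-,3^+)$ and $y=(4^+,3^+)$.

Expanding \eqref{gauss} gives the usual description of the current
differential by paths (compare \cite{Sk}). A path alternates free moves
with reversed bigons, beginning and ending with a free move. It may reverse
only the bigon used to eliminate its current generator, that is, the one at
the point of this generator which disappears first. It may not retrace that
bigon immediately.

The table shows such a path. Every generator also contains $(6^+,2^+)$.
Consecutive rows differ by a free rectangle, and a double sign indicates a
reversed bigon from the upper sign to the lower one.
$$
\begin{array}{rllll}
\x:&(1^+,1^+)&(2^+,4^+)&(4^-,3^+)&(5^-,5^-)\\
   &(1^+,1^+)&(2^\pm,5^-)&(4^-,3^+)&(5^-,4^+)\\
   &(1^+,5^-)&(2^\mp,1^+)&(4^-,3^+)&(5^-,4^+)\\
   &(1^+,5^-)&(2^+,3^+)&(4^\mp,1^+)&(5^-,4^+)\\
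   &(1^+,5^-)&(2^+,3^+)&(4^+,4^\pm)&(5^-,1^+)\\
\z:&(1^+,5^-)&(2^+,4^-)&(4^+,3^+)&(5^-,1^+)
\end{array}
$$
This is the only path from $\x$ to $\z$. Indeed, a bigon from $\x$ ends the
path at a generator other than $\z$. Every other permitted deviation has
one of two effects. It may reach a generator whose first point to disappear
is the initial corner of its bigon, so that the path cannot continue. Or it
may carry the point on $\beta_1$ to $\alpha_6$, and no rectangle moves that
point back to the left.

Hence $\z$ occurs in $\varphi\x$. Since $h\z\neq\x$, we have $N\ne0$. So
the identity $h\partial\x=\x$ of \cite[Lemma 1.2]{B} cannot hold at every
step of this shortening. Proposition \ref{shorten} covers such steps as
well.

\end{document}
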